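\documentclass[a4paper]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}

\title[Thompson groups via truncation]{The Thompson groups of higher rank graphs via truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the main theorem of Lawson, Sims and Vdovina on the Boolean inverse monoid and the group attached to an aperiodic, cofinal higher rank graph.
It needs no filters, no groupoids and no non-commutative Stone duality.
It also shows that the finite alternative in their theorem occurs only in rank zero.
\end{abstract}
\maketitle

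\section{Introduction}

An element of Thompson's group $V$ is given by a finite table for rewriting the prefixes of words.
When do two tables give the same element?
They do so when they have the same effect on every long word.
For a word is sure to have settled its relationship with a table once it is longer than all the entries:
either the table applies to it, or the table applies to none of its extensions.
The arrows of a higher rank graph behave in the same way, provided that `long' means long in every direction.
We shall see that little else is needed to understand the corresponding groups.

Lawson, Sims and Vdovina \cite{LSV} attach an inverse monoid $\mathsf{B}(C)$ and a group $\mathscr{G}(C)$ to each row finite higher rank graph $C$ with finitely many identities and no sources.
The monoid is Boolean and the group is its group of units.
Their main theorem \cite[Theorem~7.15]{LSV} concerns the case where $C$ is aperiodic and cofinal.
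It says that either $\mathsf{B}(C)$ is a finite symmetric inverse monoid, or else it is countably infinite and $\mathscr{G}(C)$ is a full, minimal group of homeomorphisms of the Cantor space whose elements have clopen supports.
This is Theorem~\ref{thm:main} below.

The proof in \cite{LSV}, which is the only one we know of in this generality, has three stages.
First, $\mathsf{B}(C)$ is shown to be Boolean by comparing prime, tight and maximal filters in an inverse monoid, in its semilattice of idempotents and in $C$; this draws on \cite{LL, Spielberg}.
Next, $\mathsf{B}(C)$ is shown to be simple, by means of infinitesimals and pencils.
Finally, the theorem is deduced from the classification of the finite simple Boolean inverse monoids and from the duality theory of Tarski monoids \cite{Lawson2016}.

Our proof uses none of these stages.
Section~2 contains the definitions and the observation about long arrows.
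In Section~3, we show that two partial bijections are identified in $\mathsf{B}(C)$ exactly when they become equal on discarding the short arrows.
Joins in $\mathsf{B}(C)$ are then unions, and complements are computed inside a finite set.
In Section~4, we let the units act on infinite paths and read off the main theorem from a single formula for the image of a cylinder set.
Beyond the first properties of inverse semigroups and compact spaces, the only result we quote is Brouwer's characterization of the Cantor space.
Section~5 is not needed for the main theorem; it shows that the simplicity criterion of \cite{LSV} follows just as quickly.
We do not revisit the groupoid and the homological invariants studied in \cite[Sections~8--10]{LSV}.

\begin{remark}{\em
Several of the ingredients are old.
The description of Thompson groups by maps between right ideals is due to Scott \cite{Scott} and Birget \cite{Birget2004}.
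The closest precedents for our argument treat special cases by letting such maps act on infinite paths:
Jones and Lawson \cite{JL} for directed graphs with in-degrees at least two,
Lawson and Vdovina \cite[Sections~8 and~9]{LV} for aperiodic higher rank graphs with one vertex,
and Birget \cite{Birget2020, BirgetMonoid} for products of free monoids, where the passage to long words also appears.
Describing infinite paths by their prefixes of diagonal degree goes back to \cite[Remarks~2.2]{KP}; see also \cite[Proposition~2.10]{FGJKP}.
The dynamical meaning of aperiodicity and cofinality is familiar from \cite[Section~4]{KP} and \cite{LS}, and the involution in Lemma~\ref{lem:minimal} is a standard device, used for instance in \cite{Lawson2016}.
Yang \cite{Yang} studies the same groups inside $C^{\ast}$-algebras, relying on \cite{LSV} to identify them with $\mathscr{G}(C)$.
What we add is the route through Proposition~\ref{prop:truncation}, which settles the algebra for all $C$, aperiodic or not, before any space is introduced.}
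\end{remark}

\begin{center}
{\bf Some notation}
\end{center}

\begin{itemize}
\item $L_{n}$ the arrows of degree $(n,\ldots,n)$, and $D_{n}$ the right ideal they generate. Section~2.2.
\item $H_{e}$ the arrows whose domain is also the domain of an arrow into $e$. Section~2.2.
\item $\mathsf{R}(C)$, $\mathsf{B}(C)$, $\mathscr{G}(C)$ the two monoids and the group of \cite{LSV}. Section~2.3.
\item $\theta|_{n}$ the restriction of $\theta$ to $D_{n}$. Section~3.
\item $X$ the space of infinite paths, and $Z(a)$ its cylinder sets. Section~4.
\end{itemize}

\section{Background definitions}

We keep to the conventions of \cite{LSV}.

\subsection{Inverse monoids}

Our reference is \cite{Lawson1998}.
An inverse monoid is ordered by putting $s \leq t$ when $s = ts^{-1}s$; for partial bijections this is inclusion.
Elements $s$ and $t$ are {\em compatible} if $s^{-1}t$ and $st^{-1}$ are idempotents.
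An inverse monoid with zero is {\em Boolean} if compatible pairs have joins, multiplication distributes over these joins, and the idempotents form a Boolean algebra.
It is a {\em $\wedge$-monoid} if all pairs have meets.

\subsection{Higher rank graphs}

An arrow $a$ of a category $C$ has domain $\mathbf{d}(a)$ and codomain $\mathbf{r}(a)$ in the set $C_{o}$ of identities, and $ab$ is defined when $\mathbf{d}(a) = \mathbf{r}(b)$.
We write $a \preceq b$, and call $a$ a {\em prefix} of $b$, if $b \in aC$.
Arrows $a$ and $b$ are {\em dependent} if $aC$ meets $bC$, and {\em independent} otherwise.
A {\em right ideal} is a set of the form $FC$, where $F \subseteq C$ may be empty.
It is {\em finitely generated} if $F$ can be chosen finite, and {\em essential} if it meets $aC$ for every $a \in C$.

A {\em $k$-graph} \cite{KP} is a countable category $C$ with a {\em degree} functor $d \colon C \rightarrow \mathbb{N}^{k}$ such that, whenever $d(a) = \mathbf{m} + \mathbf{n}$, there is exactly one factorization $a = bc$ with $d(b) = \mathbf{m}$ and $d(c) = \mathbf{n}$.
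It is {\em row finite} if each set $\{a \colon \mathbf{r}(a) = e,\ d(a) = \mathbf{m}\}$ is finite, and it has {\em no sources} if each such set is non-empty.

{\em From now on, $C$ is a non-empty row finite $k$-graph with finitely many identities and no sources.}
Put $\mathbf{1} = (1,\ldots,1) \in \mathbb{N}^{k}$ and
$$L_{n} = \{a \in C \colon d(a) = n\mathbf{1}\}, \qquad D_{n} = L_{n}C = \{a \in C \colon d(a) \geq n\mathbf{1}\}.$$
The sets $L_{n}$ are finite.
The right ideals $D_{n}$ decrease with $n$, and they are essential because there are no sources.

\begin{lemma}\label{lem:prefix} \mbox{}
\begin{enumerate}
\item $C$ is cancellative.
\item Let $a$ and $b$ be dependent. If $d(a) \leq d(b)$ then $a \preceq b$, and if $d(a) = d(b)$ then $a = b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $ab = ac$ or $ba = ca$ then $d(b) = d(c)$, and so $b = c$ by unique factorization.

(2) Let $au = bv$. Write $b = b'b''$ with $d(b') = d(a)$, taking $b' = b$ if the degrees are equal.
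Unique factorization applied to $au = b'(b''v)$ gives $a = b'$.
\end{proof}

Here is the observation with which we began.

\begin{lemma}\label{lem:long}
Let $I$ be a finitely generated right ideal. The following hold for all large $n$.
\begin{enumerate}
\item If $a \in D_{n}$ and $aC$ meets $I$, then $a \in I$.
\item The finitely generated right ideal $I' = (L_{n} \setminus I)C$ satisfies $I \cap I' = \varnothing$ and $D_{n} \subseteq I \cup I'$.
\end{enumerate}
Moreover, $I$ is essential if and only if it contains some $D_{n}$.
\end{lemma}
\begin{proof}
Let $I = FC$ with $F$ finite, and let $n\mathbf{1} \geq d(x)$ for all $x \in F$.
An arrow $a$ as in (1) is dependent on some $x \in F$, and so $x \preceq a$ by Lemma~\ref{lem:prefix}.
This proves (1), and (2) follows.
The last claim follows from (1) and the fact that each $D_{n}$ is essential.
\end{proof}

The next two conditions are those of Lewin and Sims \cite[Section~3]{LS}, from whom they are taken in \cite{LSV}.\\

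\noindent
{\bf Definition. }The $k$-graph $C$ is {\em aperiodic} if, whenever $a \neq b$ and $\mathbf{d}(a) = \mathbf{d}(b)$, some $u \in \mathbf{d}(a)C$ makes $au$ and $bu$ independent.
For $e \in C_{o}$, put
$$H_{e} = \{x \in C \colon eC\mathbf{d}(x) \neq \varnothing\},$$
which is a right ideal.
Then $C$ is {\em cofinal} if, for all $e,f \in C_{o}$, there is a finite set $F_{f} \subseteq fC \cap H_{e}$ such that each arrow in $fC$ is dependent on an element of $F_{f}$.\\

A reformulation of the following kind can be found in the appendix to \cite{LS}.

\begin{lemma}\label{lem:cofinal}
$C$ is cofinal if and only if each $H_{e}$ contains some $D_{n}$.
\end{lemma}
\begin{proof}
If $C$ is cofinal then the finite set $\bigcup_{f} F_{f}$ generates an essential right ideal inside $H_{e}$, and Lemma~\ref{lem:long} applies.
For the converse, take $F_{f} = fC \cap L_{n}$.
\end{proof}

\subsection{The monoids and the group}

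A {\em morphism} between right ideals is a map $\theta$ such that $\mathbf{d}(\theta(a)) = \mathbf{d}(a)$ and $\theta(at) = \theta(a)t$.
Let $\mathsf{R}(C)$ be the set of bijective morphisms between finitely generated right ideals.
If $\mathbf{d}(a) = \mathbf{d}(b)$ then $bt \mapsto at$ is such a map from $bC$ to $aC$, written $ab^{-1}$.

By Lemma~\ref{lem:prefix}, the right ideal $aC \cap bC$ is generated by its finitely many elements of degree $d(a) \vee d(b)$; that is, $C$ is automatically {\em finitely aligned}.
So the intersection of two finitely generated right ideals is finitely generated.
Since also $\theta(FC) = \theta(F)C$ for $F \subseteq \dom\theta$, and $C = C_{o}C$, the set $\mathsf{R}(C)$ is an inverse monoid of partial bijections of $C$.
Its idempotents are the identity maps $1_{I}$ of the finitely generated right ideals.
It is countable, because a morphism is determined by its values on generators.\\

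\noindent
{\bf Definition. }For $\theta, \phi \in \mathsf{R}(C)$, write $\theta \equiv \phi$ if every non-zero element below one of them has a non-zero lower bound in common with the other.
This is the {\em Lenz congruence} \cite{Lenz}.
Put $\mathsf{B}(C) = \mathsf{R}(C)/{\equiv}$ and denote the class of $\theta$ by $[\theta]$.
Call $\theta$ {\em essential} if $\dom\theta$ and $\im\theta$ are essential, and let $\mathsf{R}(C)^{e}$ be the set of essential elements.
Put $\mathscr{G}(C) = \mathsf{R}(C)^{e}/\sigma$, where $\theta \mathrel{\sigma} \phi$ means that $\theta$ and $\phi$ have a common lower bound in $\mathsf{R}(C)^{e}$.

\section{The group as the group of units of a Boolean inverse monoid}

Aperiodicity and cofinality play no part in this section.
The {\em $n$th truncation} of $\theta \in \mathsf{R}(C)$ is $\theta|_{n} = \theta 1_{D_{n}} \in \mathsf{R}(C)$.
We say that $\theta$ and $\phi$ {\em agree at} $a$ if both are defined at $a$ and take the same value there.

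\begin{lemma}\label{lem:agree}
Let $\theta, \phi \in \mathsf{R}(C)$.
For all large $n$, if $a \in D_{n}$ and $\theta$ and $\phi$ agree at some arrow $at$, then they agree at $a$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:long}, the arrow $a$ lies in both domains.
Now cancel $t$ from $\theta(a)t = \phi(a)t$.
\end{proof}

\begin{proposition}\label{prop:truncation}
Let $\theta, \phi \in \mathsf{R}(C)$.
Then $\theta \equiv \phi$ if and only if $\theta|_{n} = \phi|_{n}$ for some $n$, and so for all large $n$.
\end{proposition}
\begin{proof}
Suppose that $\theta \equiv \phi$.
Take $n$ as in Lemma~\ref{lem:agree} and let $a \in D_{n} \cap \dom\theta$.
Then $\theta 1_{aC}$ and $\phi$ have a non-zero common lower bound.
So $\theta$ and $\phi$ agree at some $at$, and hence at $a$.
By symmetry, $\theta|_{n} = \phi|_{n}$.

Conversely, suppose that $\theta|_{n} = \phi|_{n}$ and $0 \neq \psi \leq \theta$.
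Then $\psi|_{n}$ lies below both $\psi$ and $\phi$, and it is non-zero because $D_{n}$ is essential.
By symmetry, $\theta \equiv \phi$.
\end{proof}

\begin{remark}\label{rem:bounded}{\em
The difference $d(\theta(a)) - d(a)$ is unchanged when $a$ is extended, and so takes only finitely many values.
Thus for each $n$ there is an $m$ with $\theta(D_{m} \cap \dom\theta) \subseteq D_{n}$.
Together with the proposition, this confirms that $\equiv$ is a congruence.}
\end{remark}

We can now recover \cite[Theorem~6.15]{LSV}.

\begin{theorem}\label{thm:boolean}
$\mathsf{B}(C)$ is a countable Boolean inverse $\wedge$-monoid.
Its units are the classes of the essential elements, and they form a group isomorphic to $\mathscr{G}(C)$.
\end{theorem}
\begin{proof}
As a quotient of $\mathsf{R}(C)$, it is a countable inverse monoid.
The inequality $[\theta] \leq [\phi]$ means that $\theta \equiv \phi 1_{\dom\theta}$.
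By Proposition~\ref{prop:truncation}, therefore,
\begin{equation}\label{eq:order}
[\theta] \leq [\phi] \quad\Longleftrightarrow\quad \theta|_{n} \subseteq \phi \text{ for all large } n.
\end{equation}

{\em Idempotents.}
If $[\theta]$ is an idempotent then $[\theta] \leq 1$, and so $\theta$ fixes $D_{n} \cap \dom\theta$ pointwise for some $n$.
Each $a \in \dom\theta$ has an extension $at \in D_{n}$, and cancelling $t$ gives $\theta(a) = a$.
Thus $\theta$ is itself an idempotent.

{\em Joins.}
Let $[\theta]$ and $[\phi]$ be compatible.
By the previous step, $\theta\phi^{-1}$ and $\theta^{-1}\phi$ are identity maps.
This says that $\theta \cup \phi$ is single-valued and injective, and so it belongs to $\mathsf{R}(C)$.
By \eqref{eq:order}, its class is $[\theta] \vee [\phi]$.
Multiplication distributes over these joins because composition distributes over unions.

{\em Complements.}
It follows that the idempotents $[1_{I}]$ form a distributive lattice.
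With $I'$ as in Lemma~\ref{lem:long}, we have $[1_{I}][1_{I'}] = 0$ and $[1_{I}] \vee [1_{I'}] = 1$.
So this lattice is a Boolean algebra.

{\em Meets.}
By Lemma~\ref{lem:agree}, for large $n$ the domain of $\theta|_{n} \cap \phi|_{n}$ is generated by a subset of $L_{n}$.
This map is therefore in $\mathsf{R}(C)$, and its class is $[\theta] \wedge [\phi]$ by \eqref{eq:order}.

{\em Units.}
The class $[\theta]$ is a unit when $1_{\dom\theta} \equiv 1 \equiv 1_{\im\theta}$, that is, when $\dom\theta$ and $\im\theta$ contain some $D_{n}$.
By Lemma~\ref{lem:long}, this happens exactly when $\theta$ is essential.
Hence $\theta \mapsto [\theta]$ is a homomorphism from $\mathsf{R}(C)^{e}$ onto the group of units.
Let $\theta$ and $\phi$ be essential.
If $\theta \mathrel{\sigma} \phi$ then they agree on some $D_{n}$, and so $\theta \equiv \phi$.
If $\theta \equiv \phi$ then some $\theta|_{n} = \phi|_{n}$ is a common lower bound, and it is essential because its class is the unit $[\theta]$.
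So the kernel of our homomorphism is $\sigma$.
\end{proof}

We identify $\mathscr{G}(C)$ with the group of units of $\mathsf{B}(C)$.

\section{The group as a group of homeomorphisms}

\subsection{The action}

Let $X$ be the set of sequences $w = (w_{n})_{n \geq 0}$ such that $w_{n} \in L_{n}$ and $w_{n} \preceq w_{n+1}$.
It is closed in the product of the finite discrete spaces $L_{n}$, and so it is compact and metrizable.
Write $a \preceq w$ if $a \preceq w_{n}$ for some $n$, and put
$$Z(a) = \{w \in X \colon a \preceq w\}.$$
By Lemma~\ref{lem:prefix}, whether $a \preceq w$ can be tested at any one $n$ with $n\mathbf{1} \geq d(a)$.
Thus $Z(a)$ is clopen, and it is non-empty because there are no sources.
For $a \in L_{n}$ we have $Z(a) = \{w \colon w_{n} = a\}$, so these sets partition $X$.
Since $w_{n}$ determines the earlier terms of $w$, the sets $Z(w_{n})$ form a neighbourhood base at $w$.
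Finally,
\begin{equation}\label{eq:disjoint}
Z(a) \cap Z(b) = \varnothing \quad\Longleftrightarrow\quad a \text{ and } b \text{ are independent}.
\end{equation}
Indeed, if $a,b \preceq w$ then some $w_{n}$ extends both, and if $c$ extends both then $Z(c) \subseteq Z(a) \cap Z(b)$.

Let $\theta$ be essential and let $w \in X$.
The arrows $\theta(w_{n})$ are defined for all large $n$.
Each is a prefix of the next, and the degree grows by $\mathbf{1}$ at each step.
By Lemma~\ref{lem:prefix}, there is exactly one point $\hat{\theta}(w) \in X$ such that
$$\theta(w_{n}) \preceq \hat{\theta}(w) \text{ for all large } n;$$
its $m$th term is the prefix of degree $m\mathbf{1}$ of $\theta(w_{n})$, for any large $n$.

\begin{lemma}\label{lem:action}
The rule $[\theta] \mapsto \hat{\theta}$ is an action of $\mathscr{G}(C)$ on $X$ by homeomorphisms, and
\begin{equation}\label{eq:cylinder}
\hat{\theta}(Z(a)) = Z(\theta(a)) \quad \text{for all } a \in \dom\theta.
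\end{equation}
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:truncation}, the map $\hat{\theta}$ depends only on $[\theta]$, and clearly $\hat{1}$ is the identity.
If $a \in \dom\theta$ and $a \preceq w_{n}$ then $\theta(a) \preceq \theta(w_{n})$.
Hence $\hat{\theta}(Z(a)) \subseteq Z(\theta(a))$.
Using this twice gives $\theta(\phi(w_{n})) \preceq \hat{\theta}(\hat{\phi}(w))$ for all large $n$, and so $\widehat{\theta\phi} = \hat{\theta}\hat{\phi}$.
We therefore have an action, and the same inclusion for $\theta^{-1}$ completes the proof of \eqref{eq:cylinder}.
The sets $Z(a)$ with $a \in \dom\theta$ form a base, so $\hat{\theta}$ is an open map, as is its inverse.
\end{proof}

\subsection{Properties of the action}

We use the definitions of \cite{Lawson2016}.
The {\em support} of a homeomorphism is the closure of the set of points it moves.
A group $G$ of homeomorphisms acts {\em minimally} if all its orbits are dense.
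It is {\em full} if it contains every homeomorphism that coincides with an element of $G$ on each part of some finite clopen partition.

\begin{lemma}\label{lem:full}
The homeomorphisms $\hat{\theta}$ form a full group.
\end{lemma}
\begin{proof}
Let the homeomorphism $h$ coincide with $\hat{\theta}_{i}$ on $U_{i}$, where $U_{1}, \ldots, U_{r}$ is a clopen partition of $X$.
By compactness, we can choose $n$ so large that each $Z(a)$ with $a \in L_{n}$ lies in a single part $U_{i(a)}$, and $L_{n} \subseteq \dom\theta_{i}$ for all $i$.
Put $a' = \theta_{i(a)}(a)$.
By \eqref{eq:cylinder}, the sets $Z(a') = h(Z(a))$ partition $X$.
So by \eqref{eq:disjoint}, the arrows $a'$ are pairwise independent and every arrow is dependent on one of them.
Hence $\theta = \bigcup_{a \in L_{n}} a'a^{-1}$ is an essential element of $\mathsf{R}(C)$.
It agrees with $\theta_{i(a)}$ on $aC$, and so $\hat{\theta} = h$.
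\end{proof}

\begin{lemma}\label{lem:support}
Let $C$ be aperiodic.
\begin{enumerate}
\item Each $\hat{\theta}$ has clopen support, and the action is faithful.
\item If $k \geq 1$ then $X$ has no isolated points.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $n$ with $L_{n} \subseteq \dom\theta$. We claim that
$$\supp\hat{\theta} = \bigcup \{Z(a) \colon a \in L_{n},\ \theta(a) \neq a\}.$$
If $\theta(a) = a$ then $\hat{\theta}$ fixes the open set $Z(a)$ pointwise.
Suppose that $\theta(a) \neq a$.
Any non-empty open subset of $Z(a)$ contains some $Z(b)$ with $b \in aC$, and $\theta(b) \neq b$ by cancellation.
Aperiodicity gives $u$ such that $bu$ and $\theta(b)u = \theta(bu)$ are independent.
By \eqref{eq:disjoint} and \eqref{eq:cylinder}, the map $\hat{\theta}$ moves every point of $Z(bu)$.
So the moved points are dense in $Z(a)$, which proves the claim.
The support is therefore clopen.
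If it is empty then $\theta$ fixes $D_{n}$ pointwise, and so $[\theta] = 1$.

(2) Let $w \in X$ and $N \in \mathbb{N}$.
Since $C_{o}$ is finite, there are $n > m \geq N$ with $\mathbf{d}(w_{m}) = \mathbf{d}(w_{n})$.
These two arrows have different degrees, so aperiodicity gives $u$ such that $w_{m}u$ and $w_{n}u$ are independent.
Thus $Z(w_{N})$ contains the disjoint non-empty sets $Z(w_{m}u)$ and $Z(w_{n}u)$.
\end{proof}

\begin{lemma}\label{lem:minimal}
If $C$ is cofinal then the action is minimal.
\end{lemma}
\begin{proof}
Given $a \in C$ and $w \in X \setminus Z(a)$, we must move $w$ into $Z(a)$.
By Lemma~\ref{lem:cofinal}, and because $Z(a)$ is closed, some term $b = w_{n}$ lies in $H_{\mathbf{d}(a)}$ and satisfies $Z(b) \cap Z(a) = \varnothing$.
The first property gives $c \in aC$ with $\mathbf{d}(c) = \mathbf{d}(b)$.
The second shows that $b$ and $c$ are independent.
Put $I = bC \cup cC$ and take $I'$ as in Lemma~\ref{lem:long}.
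Then
$$\tau = cb^{-1} \cup bc^{-1} \cup 1_{I'}$$
is an essential element of $\mathsf{R}(C)$, and $\hat{\tau}(w) \in Z(c) \subseteq Z(a)$ by \eqref{eq:cylinder}.
\end{proof}

We have arrived at \cite[Theorem~7.15]{LSV}, together with a description of when each alternative holds.

\begin{theorem}\label{thm:main}
Let $C$ be a row finite $k$-graph with finitely many identities and no sources.\footnote{We have excluded the empty category. For it, $\mathsf{B}(C)$ is the symmetric inverse monoid on the empty set.}
Suppose that $C$ is aperiodic and cofinal.
Then $\mathsf{B}(C)$ is a Boolean inverse monoid with group of units $\mathscr{G}(C)$, and one of the following holds.
\begin{enumerate}
\item $k = 0$. Then $\mathsf{B}(C)$ is a finite symmetric inverse monoid and $\mathscr{G}(C)$ is a finite symmetric group, both on one letter.
\item $k \geq 1$. Then $\mathsf{B}(C)$ is countably infinite, and $\mathscr{G}(C)$ is isomorphic to a full group of homeomorphisms of the Cantor space that acts minimally and all of whose elements have clopen support.
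\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion and countability come from Theorem~\ref{thm:boolean}.

Let $k = 0$.
Unique factorization applied to $\mathbf{r}(a)a = a\mathbf{d}(a)$ shows that every arrow is an identity, and cofinality leaves room for only one.
Thus $\mathsf{B}(C) = \{0,1\}$.

Let $k \geq 1$.
Brouwer's theorem \cite[Theorem~7.4]{Kechris} states that a non-empty compact metrizable space with a base of clopen sets and no isolated points is homeomorphic to the Cantor space.
It applies to $X$ by Lemma~\ref{lem:support}(2).
By Lemmas~\ref{lem:action}--\ref{lem:minimal}, the group $\mathscr{G}(C)$ acts faithfully on $X$ with the stated properties.
A dense subset of the Cantor space is infinite.
So the orbits are infinite, and hence so are $\mathscr{G}(C)$ and $\mathsf{B}(C)$.
\end{proof}

\section{Simplicity of the Boolean inverse monoid}

We have had no use for the simplicity of $\mathsf{B}(C)$, but truncation gives this too.
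A Boolean inverse monoid is {\em fundamental} if every element that commutes with all idempotents is an idempotent.
An ideal is {\em additive} if it is closed under joins of compatible pairs, and the monoid is {\em $0$-simplifying} if every non-zero additive ideal contains $1$.
It is {\em simple} if it is fundamental and $0$-simplifying.
Recall from the proof of Theorem~\ref{thm:boolean} that $[\theta]$ is an idempotent only if $\theta$ is, and that compatible joins are given by unions.

\subsection{Aperiodicity}

\begin{proposition}\label{prop:fundamental}
$\mathsf{B}(C)$ is fundamental if and only if $C$ is aperiodic.
\end{proposition}
\begin{proof}
Let $C$ be aperiodic and suppose that $[\theta]$ is not an idempotent.
Then $\theta(a) \neq a$ for some $a$, and so some $b \in aC$ is independent of $\theta(b)$.
Now $\theta 1_{bC}$ is defined everywhere on $bC$ and $1_{bC}\theta$ is defined nowhere on it.
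Since $bC$ meets every $D_{n}$, the classes $[\theta]$ and $[1_{bC}]$ do not commute.

If $C$ is not aperiodic, there are $a \neq b$ with $\mathbf{d}(a) = \mathbf{d}(b)$ such that $au$ and $bu$ are always dependent.
Put $\theta = ab^{-1}$, so that $[\theta]$ is not an idempotent.
Let $I$ be a finitely generated right ideal.
Each $c \in bC$ is dependent on $\theta(c)$.
So by Lemma~\ref{lem:long} and Remark~\ref{rem:bounded}, for large $m$ and $c \in bC \cap D_{m}$, we have $c \in I$ if and only if $\theta(c) \in I$.
Thus $\theta 1_{I} \equiv 1_{I}\theta$, and $[\theta]$ commutes with all idempotents.
\end{proof}

\subsection{Cofinality}

\begin{proposition}\label{prop:simplifying}
$\mathsf{B}(C)$ is $0$-simplifying if and only if $C$ is cofinal.
\end{proposition}
\begin{proof}
Let $C$ be cofinal and let $K$ be an additive ideal containing $[\theta] \neq 0$.
Pick $a \in \dom\theta$ and then $n$ with $L_{n} \subseteq H_{\mathbf{d}(a)}$.
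For each $b \in L_{n}$ there is $c \in aC$ with $\mathbf{d}(c) = \mathbf{d}(b)$, and $1_{bC} = (bc^{-1})\theta^{-1}\theta(cb^{-1})$.
Hence $K$ contains $\bigvee_{b \in L_{n}} [1_{bC}] = 1$.

Conversely, let $e \in C_{o}$ and put $K = \{[\theta] \colon \dom\theta \subseteq H_{e}\}$.
Whether $x \in H_{e}$ depends only on $\mathbf{d}(x)$, which morphisms preserve, so $K$ is an ideal.
It is additive because joins are unions, and it contains $[1_{eC}] \neq 0$.
If $\mathsf{B}(C)$ is $0$-simplifying then $1 \in K$, and so $H_{e}$ contains some $D_{n}$.
Now apply Lemma~\ref{lem:cofinal}.
\end{proof}

The two propositions together give \cite[Theorem~7.13]{LSV}.

\begin{theorem}
$\mathsf{B}(C)$ is simple if and only if $C$ is aperiodic and cofinal.
\end{theorem}

\end{document}
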